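\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{{\bf The least non-integrability of spacetime and Mach's principle in Induced Matter Theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In induced matter theory the rest mass of a particle depends on its history. To leading order this effect is governed by the trace-free part $\sigma$ of the extrinsic curvature, which varies from one bulk to another. We show that the least size of $\sigma$ over all Ricci-flat bulks is fixed by the matter. In every analytic weak-field region it equals, up to universal constants, an explicit expression in the trace of the energy-momentum tensor. We also find two sharp bounds that assume no symmetry of the bulk. The supremum of $|\sigma|^2/G_N\rho$ is at least $\pi$ at the surface of a body of density $\rho$, in the limit of a thin surface, and at least $9\pi/2$ in the Einstein--de Sitter universe.
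\vspace{5mm}\newline PACS numbers: 04.50.+h, 04.20.Cv
\end{abstract}

\section{Introduction}

A theory that derives matter from geometry should be able to say how the inertia of a particle depends on the matter around it. This is the demand made by Mach's principle. In induced matter theory (IMT) spacetime is a hypersurface, or brane, in a Ricci-flat $5D$ bulk, and its Einstein tensor is read as matter \cite{WP}. By the Campbell--Magaard theorem every analytic spacetime arises locally in this way \cite{DR}. A particle moving in the bulk has a variable $4D$ rest mass \cite{SW,PdL}, as it does in more general Kaluza--Klein models \cite{Bap}. Israelit observed that the parallel displacement induced on the brane does not preserve length \cite{Isr}. Jalalzadeh connected this non-integrability with the variation of mass, and related both to the induced matter by an expansion to first order in the extra coordinate \cite{J}. He interpreted the relation as Mach's principle, and the variation of mass was later confronted with nucleosynthesis \cite{JY}.

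The leading term of that relation contains the extrinsic curvature, which the matter does not determine. The example given in \cite{J} takes it proportional to $\sqrt{\rho}\,g_{\mu\nu}$, a square-root scaling already noted by Maia \cite{Maia}. We shall see that this form is possible only for constant $\rho$. The difficulty is a general one. As Anderson has stressed, a spacetime has so many embeddings that a prediction drawn from one of them carries little weight \cite{And}. For instance, the Kasner metric
\begin{equation}
dS^2=\xi\,(-dt^2+dx_1^2+dx_2^2)+\xi^{-1}dx_3^2+d\xi^2 \label{kasner}
\end{equation}
is Ricci-flat, and each brane $\xi={\rm const}>0$ is Minkowski spacetime, yet masses on it are path dependent. Matter can therefore fix at most the {\it least} non-integrability compatible with a given spacetime.

In this paper we show that it does. We bound the least non-integrability from above and from below by the same explicit functional of the trace of the energy-momentum tensor (Theorem 1). No expansion in the extra coordinate is made, and all bulks are admitted. We then find the best constants for the surface of a body (Theorem 2) and for a dust universe (Theorem 3).

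Some related geometry is known. For flat ambient spaces, Haesen and Verstraelen gave pointwise inequalities between the mean curvature and intrinsic invariants \cite{HV}. For closed Riemannian hypersurfaces of Einstein spaces, the oscillation of the mean curvature is controlled in $L^2$ by the trace-free extrinsic curvature \cite{Per,CZ}, in analogy with the almost-Schur lemma \cite{DT}. Our lower bounds borrow from those works the idea of testing the Codazzi equation against a vector field. To our knowledge the two-sided law and the two sharp constants are new.

The paper is arranged as follows. Section 2 identifies the tensor that measures non-integrability, and Section 3 collects the equations that tie it to matter. The two-sided law is derived in Section 4. Section 5 treats bodies and dust, and the last section contains our conclusions.

\section{Test particles and the second clock effect}

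Near the brane $\xi=0$ we use Gaussian coordinates with signature $(-,+,+,+,+)$,
\begin{equation}
dS^2=g_{\mu\nu}(x,\xi)dx^\mu dx^\nu+d\xi^2, \label{gauss}
\end{equation}
and split the extrinsic curvature as
\begin{equation}
K_{\mu\nu}=-\frac12\partial_\xi g_{\mu\nu}=\sigma_{\mu\nu}+\frac{\kappa}{2\sqrt3}\,g_{\mu\nu},\qquad g^{\mu\nu}\sigma_{\mu\nu}=0 .
\end{equation}
We call $\sigma$ the shear of the brane.

A particle of bulk mass $M$ has momentum $P=mu+w\,\partial_\xi$, where $u$ is its unit $4$-velocity and $m^2=M^2+w^2$ defines its induced mass. We allow ordinary $4D$ forces, which are tangent to the surfaces $\xi={\rm const}$ and orthogonal to $u$. They can steer $u$ at will, but they do not enter the fifth equation of motion, $dw/d\tau=-mK(u,u)$, where $\tau$ is the $4D$ proper time. With $z=w/m=d\xi/d\tau$ we get
\begin{equation}
\frac{d\ln m}{d\tau}=-z\,K(u,u),\qquad \frac{dz}{d\tau}=-(1-z^2)K(u,u). \label{mass}
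\end{equation}
The first equation is the known law of mass variation \cite{PdL,J}.

A change of mass does not by itself show path dependence. For that we must compare two particles that separate and meet again. Let twins leave one bulk event with the same $m$ and the same $z\neq0$. Choose a smooth orthonormal frame $e_a$ tangent to the surfaces $\xi={\rm const}$, and a speed $0<v<1$ with Lorentz factor $\gamma$. Twin $i=1,2$ moves with $u=\gamma(e_0+ve_i)$ for a time $\tau_0/2$, and then with $u=\gamma(e_0-ve_i)$ for an equal time.

Their endpoints differ by $O(\tau_0^2)$, and this gap can be closed. Give the second twin adjustable velocities $u_\pm$ and durations $\tau_0t_\pm$. The coordinate difference of the endpoints, divided by $\tau_0$, is smooth in all parameters. At $\tau_0=0$ it equals
\[
t_+(u_++z\partial_\xi)+t_-(u_-+z\partial_\xi)-(\gamma e_0+z\partial_\xi).
\]
Since $u_+\ne u_-$, the variations of $u_\pm$ span the four brane directions. Since $z\neq0$, the variation of $t_+$ supplies the fifth. By the implicit function theorem, an $O(\tau_0)$ change of $u_\pm$ and $t_\pm$ makes the twins meet exactly. Integrating (\ref{mass}) then gives
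\begin{equation}
\ln\frac{m_1}{m_2}=-z\gamma^2v^2\big[\sigma(e_1,e_1)-\sigma(e_2,e_2)\big]\tau_0+O(\tau_0^2). \label{twins}
\end{equation}
This second clock effect is linear in the size of the loop. In a Weyl geometry it would be quadratic.

The brackets in (\ref{twins}), taken in all frames, determine $\sigma$. Indeed, suppose that they all vanish. Any two unit spacelike vectors are orthogonal to a common third one, so $\sigma(e,e)$ has the same value on all of them. Then $\sigma$ is a multiple of $g$, and so it is zero. Nine fixed experiments of this kind therefore measure the nine components of $\sigma$. We take the size of $\sigma$ as the measure of non-integrability.

\section{Induced matter and the shear of the brane}

We use the curvature convention in which $G_{\mu\nu}=8\pi G_NT_{\mu\nu}$. The scalar curvature of the brane is then
\begin{equation}
R=8\pi G_N\varrho,\qquad \varrho:=-T^\mu_{\ \mu},
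\end{equation}
and $\varrho=\rho-3p$ for a perfect fluid. In \cite{J} the projected Weyl tensor of the bulk is not counted as ordinary matter. That tensor is trace-free, so $\varrho$ is the same under either definition.

Write $X\circ Y=X_{\mu\nu}Y^{\mu\nu}$. In a Ricci-flat bulk the contracted Gauss and Codazzi equations read
\begin{align}
\kappa^2&=R+\sigma\circ\sigma, \label{G}\\
\nabla^\mu\sigma_{\mu\nu}&=\frac{\sqrt3}{2}\,\partial_\nu\kappa . \label{C}
\end{align}
Equation (\ref{C}) says that
\begin{equation}
\Pi_{\mu\nu}=\sigma_{\mu\nu}-\frac{\sqrt3}{2}\,\kappa\, g_{\mu\nu}
\end{equation}
is divergence-free. In particular, $\sigma=0$ forces $\kappa$ and $R$ to be constant. An extrinsic curvature proportional to $g_{\mu\nu}$ thus cannot describe a body or expanding dust.

Our lower bounds use only (\ref{G}) and (\ref{C}), so they hold for all smooth embeddings. To construct bulks we use the following converse \cite[Lemmas 1 and 2]{DR}. If $g$, $\sigma$ and $\kappa$ are analytic and satisfy (\ref{G}) and (\ref{C}), then near each point there is a unique analytic Ricci-flat metric (\ref{gauss}) that induces them at $\xi=0$. By uniqueness these local metrics agree on overlaps, so they form a bulk around the whole region on which the data are given.

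The product $\sigma\circ\sigma$ is indefinite and cannot serve as a norm. Given an observer field $U$, we let $|\sigma|^2=\sum_{a,b}\sigma_{ab}^2$ in an orthonormal frame with $e_0=U$. Let $e$ be any vector of this frame, and put $\beta=\frac{2}{\sqrt3}\sigma(e,e)$. Since $\sigma$ is trace-free, the square of one diagonal entry is at most three times the sum of the squares of the other three. Hence $\beta^2\le\sum_a\sigma_{aa}^2$. We also have $|\sigma\circ\sigma|\le|\sigma|^2$ and $\sigma\circ\sigma+|\sigma|^2\ge2\sum_a\sigma_{aa}^2$. Wherever $|\sigma|\le s$, equation (\ref{G}) therefore gives
\begin{equation}
|\beta|\le s,\qquad R+2\beta^2-s^2\le\kappa^2\le R+s^2 . \label{alg}
\end{equation}

\section{Least non-integrability and Mach's principle}

Let $B$ be a Euclidean coordinate ball of radius $L$ in spacetime. We assume that the metric is smooth near its closure and that
\begin{equation}
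|g_{\mu\nu}-\eta_{\mu\nu}|+L\,|\partial_\lambda g_{\mu\nu}|\le\epsilon_0\quad\mbox{on }B. \label{weak}
\end{equation}
This holds in a small ball around any event. It also holds on the scale of a whole weakly gravitating body, where both terms are of the order of the Newtonian potential. No bound on the curvature is imposed.

Fix $0<\alpha<1$ and define the H\"older seminorm and norm
\[
[f]=L^\alpha\sup_{x\ne x'}\frac{|f(x)-f(x')|}{|x-x'|^\alpha},\qquad \|f\|=\sup_B|f|+[f].
\]
For tensors we use components in the Gram--Schmidt frame $e_a=E_a^\mu\partial_\mu$ of the coordinate basis. By (\ref{weak}), coordinate components give an equivalent norm. The least non-integrability of $B$ is
\begin{equation}
{\cal S}(B)=\inf\|\sigma\|,
\end{equation}
where the infimum runs over all smooth isometric embeddings of $(B,g)$ in Ricci-flat $5D$ bulks. We compare it with
\begin{equation}
{\cal M}(B)=\sqrt{\max(-\bar R,0)}+\frac{\delta}{\sqrt{|\bar R|+\delta}},\qquad \delta=[R], \label{M}
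\end{equation}
where $\bar R$ is the mean of $R$ over $B$ and $0/0$ is read as $0$. This quantity involves only the matter, through $R=8\pi G_N\varrho$. Both ${\cal S}$ and ${\cal M}$ scale as inverse lengths, so we set $L=1$. Below, $c$ and $C$ denote positive constants that depend only on $\alpha$.

We begin with the lower bound. Take any embedding with $s=\|\sigma\|<\infty$. In coordinates, (\ref{C}) has the form
\begin{equation}
\partial_\nu\kappa=\partial_\mu F^\mu_\nu+f_\nu,\qquad \|F\|+\sup|f|\le Cs, \label{grad}
\end{equation}
where $F^\mu_\nu=\frac{2}{\sqrt3}\sigma^\mu_{\ \nu}$ and $f$ contains the Christoffel terms. Fix a test function $\phi$ of unit integral supported in the unit ball. Whenever the ball with centre $x$ and radius $r$ lies in $B$, set
\[
\kappa(x,r)=\int\kappa(x+ry)\phi(y)\,d^4y .
\]
Each first derivative of $\kappa(x,r)$ has the form $\int(\partial_\nu\kappa)(x+ry)\phi^\nu(y)\,d^4y$ with fixed test functions $\phi^\nu$. By (\ref{grad}) this equals
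\[
-\frac1r\int\big(F^\mu_\nu(x+ry)-F^\mu_\nu(x)\big)\partial_\mu\phi^\nu\,d^4y+\int f_\nu(x+ry)\phi^\nu\,d^4y ,
\]
which is bounded by $Csr^{\alpha-1}$.

Given $x,x'\in B$, put $d=|x-x'|/2$. Integrate this bound along the path $((1-r)x,r)$ for $0<r\le d$, then along the segment to $((1-d)x',d)$, and then down to $(x',0)$ in the same way. All the balls involved lie in $B$. The result is $|\kappa(x)-\kappa(x')|\le Csd^\alpha$, that is, $[\kappa]\le Cs$.

Equation (\ref{G}) gives $\sup\kappa^2\le|\bar R|+2\delta+Cs^2$. Applying it once more,
\[
\delta\le2\sup|\kappa|\,[\kappa]+Cs^2\le Cs\sqrt{|\bar R|+\delta}+Cs^2 .
\]
One of the last two terms is at least $\delta/2$. In either case $s\ge c\,\delta/\sqrt{|\bar R|+\delta}$. Finally, (\ref{G}) gives $-R\le\sigma\circ\sigma\le Cs^2$ at every point. Together these inequalities yield
\begin{equation}
\|\sigma\|\ge c\,{\cal M}(B). \label{lower}
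\end{equation}

We now suppose that $g$ is analytic, and construct a bulk for which the reverse inequality holds. As in \cite{And}, we eliminate $\kappa$ by means of (\ref{G}) and solve (\ref{C}) for a vector potential. The Cauchy--Kovalevskaya argument used there controls neither the size of the solution nor its domain. We choose the potential differently, so that the problem becomes elliptic in spite of the Lorentzian signature.

Let
\[
D^a_{\ b}=\frac{1}{\sqrt{20}}\,{\rm diag}(-3,-1,1,3),
\]
so that $D$ is trace-free and $D\circ D=1$. Let ${\cal V}$ be the space of symmetric matrices $\psi_{ab}$ with $\eta\circ\psi=D\circ\psi=0$. On ${\cal V}$-valued functions define the flat divergence $({\cal D}\psi)_b=\eta^{ac}\partial_c\psi_{ab}$.

The symbol of ${\cal D}$ is onto for every real $q\neq0$, including null $q$. Otherwise some $q'\ne0$ would satisfy $q^aq'^b\psi_{ab}=0$ for all $\psi\in{\cal V}$. Since $\circ$ is non-degenerate, $q_{(a}q'_{b)}$ would then be a combination of $\eta$ and $D$. But it has rank one or two, whereas every non-zero combination of $\eta$ and $D$ has rank at least three, because the eigenvalues of $D$ are distinct.

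Let ${\cal D}^*$ be the ${\cal V}$-valued formal adjoint of ${\cal D}$ for the Euclidean inner products. Then ${\cal D}{\cal D}^*$ has constant coefficients and a positive definite symbol. By the existence and Schauder theory for strongly elliptic systems \cite{GM}, the problem
\begin{equation}
{\cal D}{\cal D}^*W=\partial_\mu F^\mu+f\ \mbox{ in }B,\qquad W=0\ \mbox{ on }\partial B, \label{dir}
\end{equation}
with $F\in C^\alpha$ and $f$ bounded, has a unique weak solution in $C^{1,\alpha}(\bar B)$, and
\begin{equation}
\|{\cal D}^*W\|\le C\big(\|F\|+\sup|f|\big). \label{sch}
\end{equation}

If $R\equiv0$ we take $\sigma=\kappa=0$. Otherwise let $A\ge1$ be a large constant, to be fixed below, and define
\begin{equation}
\chi^2=\begin{cases}0,&\bar R\ge A\delta,\\ 2(A\delta+|\bar R|),&\bar R<A\delta,\end{cases}
\qquad \kappa_0^2=\bar R+\chi^2 .
\end{equation}
In both cases $\kappa_0>0$, and
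\begin{equation}
\delta\le\kappa_0^2/A,\qquad \chi\le\sqrt2\,\kappa_0,\qquad \kappa_0^2\ge\tfrac12(|\bar R|+\delta). \label{par}
\end{equation}
We look for a solution with frame components $\sigma=\chi D+\psi$, where $\psi$ takes values in ${\cal V}$. Then $\sigma\circ\sigma=\chi^2+\psi\circ\psi$, with no term linear in $\psi$.

Regard $R$ as a given function in (\ref{G}). Dividing $\sigma$ and $\kappa$ by $\kappa_0$, and $R$ by $\kappa_0^2$, we may assume $\kappa_0=1$. Equation (\ref{G}) is then solved by
\begin{equation}
\kappa=1+h(\psi),\qquad h(\psi)=\sqrt{1+(R-\bar R)+\psi\circ\psi}-1 .
\end{equation}
Using $e_c(\cdot)=\partial_\mu(E_c^\mu\,\cdot)-(\partial_\mu E^\mu_c)(\cdot)$, equation (\ref{C}) becomes
\begin{equation}
({\cal D}\psi)_b=\partial_\mu F^\mu_b+f_b,\qquad
F^\mu_b=\frac{\sqrt3}{2}E_b^\mu\, h-\eta^{ac}(E_c^\mu-\delta_c^\mu)\psi_{ab}. \label{fix}
\end{equation}
Here $f$ is linear in $(\chi,\psi,h)$. Its coefficients come from the connection and from $\partial E$, so they are analytic and bounded by $C\epsilon_0$. Likewise $\|E-I\|\le C\epsilon_0$.

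The H\"older space is a Banach algebra, and $\|R-\bar R\|\le3\delta\le3/A$. For small $\epsilon$ and $1/A$, and for $\|\psi\|,\|\psi'\|\le\epsilon$, the power series of the square root gives
\[
\|h(\psi)\|\le C(\delta+\epsilon\|\psi\|),\qquad \|h(\psi)-h(\psi')\|\le C\epsilon\|\psi-\psi'\| .
\]
Define ${\cal T}\psi={\cal D}^*W$, where $W$ solves (\ref{dir}) with the $F$ and $f$ of (\ref{fix}). By (\ref{sch}),
\begin{align*}
\|{\cal T}\psi\|&\le C(\delta+\epsilon_0\chi)+C(\epsilon+\epsilon_0)\|\psi\|,\\
\|{\cal T}\psi-{\cal T}\psi'\|&\le C(\epsilon+\epsilon_0)\|\psi-\psi'\| ,
\end{align*}
with $C$ independent of $\epsilon$, $\epsilon_0$ and $A$. We first fix $\epsilon$ small, and then $\epsilon_0$ and $1/A$ small compared with $\epsilon$. These choices depend only on $\alpha$. By (\ref{par}), ${\cal T}$ is then a contraction of the ball $\|\psi\|\le\epsilon$. Its fixed point solves (\ref{fix}) and satisfies $\|\psi\|\le C(\delta+\chi)$.

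The solution is analytic. With $\psi={\cal D}^*W$, equation (\ref{fix}) is a quasilinear second-order system for $W$ in divergence form, analytic in all its arguments. Its principal coefficients differ from those of ${\cal D}{\cal D}^*$ by $O(\epsilon+\epsilon_0)$, so it is strongly elliptic when these numbers are small. Difference quotients and interior Schauder estimates show that the $C^{1,\alpha}$ solution $W$ is smooth in $B$. Smooth solutions of analytic elliptic systems are analytic \cite{Mor}. The data $(g,\sigma,\kappa)$ therefore come from a Ricci-flat bulk, by Section 3.

Undoing the normalization, we have $\|\sigma\|\le C(\chi+\delta/\kappa_0)$. By (\ref{par}), $\delta/\kappa_0\le\sqrt2\,{\cal M}(B)$. If $\chi\ne0$, then $|\bar R|\le\max(-\bar R,0)+A\delta$, and so
\[
\chi\le\sqrt{2A}\,\frac{|\bar R|+\delta}{\sqrt{|\bar R|+\delta}}\le\sqrt{2A}\,(1+A)\,{\cal M}(B).
\]
Thus $\|\sigma\|\le C{\cal M}(B)$. Together with (\ref{lower}), this proves our main result.

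\begin{theorem}
There are positive constants $\epsilon_0$, $c$ and $C$, depending only on $\alpha$, with the following property. If $g$ satisfies (\ref{weak}), then every embedding of $(B,g)$ in a Ricci-flat $5D$ bulk has $\|\sigma\|\ge c\,{\cal M}(B)$. If $g$ is also analytic, some such embedding has $\|\sigma\|\le C{\cal M}(B)$, and hence
\begin{equation}
c\,{\cal M}(B)\le{\cal S}(B)\le C\,{\cal M}(B). \label{mach}
\end{equation}
\end{theorem}

Equation (\ref{mach}) is a form of Mach's principle in which no particular bulk appears. For $\varrho\ge0$ it says that, up to universal factors,
\begin{equation}
{\cal S}(B)\asymp\sqrt{G_N}\;\frac{[\varrho]}{\sqrt{\bar\varrho+[\varrho]}} .
\end{equation}
The source of unavoidable non-integrability is thus the {\it contrast} of $\varrho$ in space and time. Radiation and a positive cosmological constant produce none on the brane by themselves. A small contrast produces a linear effect, and a contrast of order one produces the square-root law $\sqrt{G_N\varrho}$.

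The same proof covers a bulk with Ricci tensor equal to $\lambda$ times the metric, and an extra dimension of either sign $\varepsilon=\pm1$. The lemmas of \cite{DR} include these cases, and the only change is that $R$ is replaced by $\varepsilon(R-3\lambda)$ in (\ref{G}) and (\ref{M}). For $\varepsilon=1$ and $-\lambda\gg|\bar R|+\delta$ we get ${\cal S}\asymp G_N[\varrho]/\sqrt{|\lambda|}$. A strongly curved anti-de Sitter bulk can therefore suppress the effect, while the Ricci-flat bulk of IMT cannot.

\section{Bodies and dust universes}

We now bound the magnitude $|\sigma|$ itself, with explicit constants and without the weak-field assumption.

Consider first a layer across which the density changes. Let $Z$ be a compact region with piecewise smooth boundary. Suppose that the boundary contains two disjoint timelike faces $\Sigma_\pm$, with $\Sigma_+$ connected, and that
\[
R\ge R_+\ \mbox{ on }\Sigma_+,\qquad R\le R_-\ \mbox{ on }\Sigma_-,\qquad R_+>R_-\ge0 .
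\]
Let $\nu$ be the unit normal, pointing outward on $\Sigma_+$ and inward on $\Sigma_-$, and let the observer field $U$ be tangent to both faces. Take a divergence-free vector field $Y$ that is a non-negative multiple of $\nu$ on $\Sigma_\pm$, has unit flux through each face, and vanishes on the rest of the boundary. The number
\begin{equation}
\omega=\int_Z|\nabla_{(\mu}Y_{\nu)}|\,dV
\end{equation}
is dimensionless and does not depend on the bulk. For a layer with metric $dr^2+h_r$, one may take $Y=(\phi/\sqrt{|\det h_r|})\,\partial_r$, where $\phi\ge0$ is a normalized test function of the other three coordinates. Then $\omega$ tends to zero with the thickness, as long as $\nabla Y$ stays bounded.

Put $s=\sup_Z|\sigma|$ and $\beta=\frac2{\sqrt3}\sigma(\nu,\nu)$, so that $\Pi(\nu,\nu)=-\frac{\sqrt3}{2}(\kappa-\beta)$. Since $\Pi$ and $Y$ are divergence-free, $\nabla_\mu(\Pi^{\mu\nu}Y_\nu)=\sigma^{\mu\nu}\nabla_\mu Y_\nu$. Integration over $Z$ gives
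\begin{equation}
\big|\langle\kappa-\beta\rangle_+-\langle\kappa-\beta\rangle_-\big|\le\frac{2}{\sqrt3}\,\omega s, \label{flux}
\end{equation}
where $\langle\ \rangle_\pm$ are averages over $\Sigma_\pm$ weighted by the flux of $Y$.

Suppose that $s^2<R_+/3$. By (\ref{alg}), $\kappa$ has no zero on $\Sigma_+$. Reversing $\xi$ if necessary, we take it positive there. The function $\sqrt{R_+-s^2+2\beta^2}-\beta$ decreases on $|\beta|\le s$, because $2\beta^2<R_+-s^2$. Hence (\ref{alg}) gives
\[
\kappa-\beta\ge\sqrt{R_++s^2}-s\ \mbox{ on }\Sigma_+,\qquad
\kappa-\beta\le\sqrt{R_-+s^2}+s\ \mbox{ on }\Sigma_- .
\]
With (\ref{flux}) we obtain
\[
j:=\sqrt{R_++s^2}-\sqrt{R_-+s^2}\le2\Big(1+\frac{\omega}{\sqrt3}\Big)s .
\]
Write $\Delta=R_+-R_-$ and $R_m=(R_++R_-)/2$. Then $\Delta^2=j^2(4R_m+4s^2-j^2)$ and $j^2\le\Delta\le2R_m$. If $j\ge2s$, it follows that $\Delta^2\le4R_mj^2$. If $j<2s$, then
\[
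16R_ms^2-\Delta^2=(4s^2-j^2)(4R_m-j^2)\ge0 .
\]
In both cases
\begin{equation}
s^2\ge\frac{\Delta^2}{16R_m\,(1+\omega/\sqrt3)^2}. \label{layer}
\end{equation}
The right-hand side is at most $R_+/8$, so (\ref{layer}) also holds when $s^2\ge R_+/3$.

To see that the constant is the best possible, take an analytic static metric
\begin{equation}
ds^2=-V(r)^2dt^2+dr^2+b(r)^2d\Omega^2,\qquad \theta:=\frac{V'}{V}+\frac{2b'}{b}, \label{star}
\end{equation}
with $U$ static. Consider a spherical layer in which $R_-\le R\le R_+$, the two extreme values being taken on its faces. Use $Y=\pm\phi(t)(4\pi Vb^2)^{-1}\partial_r$, and spread $\phi$ over a long time. Then $\omega$ tends to
\[
\omega_0=\int\Big[\theta^2+(V'/V)^2+2(b'/b)^2\Big]^{1/2}dr .
\]
In flat space this is $\sqrt6$ times the logarithm of the ratio of the two radii.

In this symmetry the constraints reduce to ordinary differential equations, as they do for brane-world stars \cite{VW}. For $K^\mu_{\ \nu}={\rm diag}(k,k_r,k,k)$, equations (\ref{G}) and (\ref{C}) become $R=6k^2+6kk_r$ and $3k'=\theta(k_r-k)$. In terms of $y=12k^2$,
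\begin{equation}
y'=\frac43\,\theta\,(R-y),\qquad |\sigma|^2=\frac34(k_r-k)^2=\frac{(R-y)^2}{4y}. \label{ode}
\end{equation}
Every positive solution gives analytic data, and hence a bulk. Start with $y=R_m$ on one face. Since $|R-R_m|\le\Delta/2$, Gronwall's inequality gives $|y-R_m|\le\frac12\Delta(e^{4\omega_0/3}-1)$. For small $\omega_0$ the solution is therefore positive, and
\[
\sup|\sigma|^2\le\big(1+O(\omega_0)\big)\frac{\Delta^2}{16R_m}.
\]
Writing $R_\pm=8\pi G_N\varrho_\pm$, we have shown the following.

\begin{theorem}
For a layer $Z$ as above, every embedding in a Ricci-flat $5D$ bulk satisfies
\begin{equation}
\sup_Z|\sigma|^2\ge\frac{\pi G_N}{(1+\omega/\sqrt3)^2}\,\frac{(\varrho_+-\varrho_-)^2}{\varrho_++\varrho_-}.
\end{equation}
For every thin analytic static spherical layer in which $\varrho$ is monotone from $\varrho_+$ to $\varrho_-$, some bulk attains this bound up to a factor $1+O(\omega_0)$.
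\end{theorem}

At a thin surface between pressureless matter and vacuum the bound is $\sup|\sigma|\ge\sqrt{\pi G_N\rho}$. For the density of water this is about $4.6\times10^{-4}\,{\rm s}^{-1}$.

Equation (\ref{ode}) also gives an upper bound for a whole star together with its exterior. Suppose that (\ref{star}) is analytic with a regular centre at $r=0$, that $\theta>0$, and that $R\ge0$ decreases outward from $R_c=8\pi G_N\varrho_c>0$. The regular solution is
\[
y=(Vb^2)^{-4/3}\int_0^rR\;d\big[(Vb^2)^{4/3}\big].
\]
It is positive, analytic and even in $r$, and $R-y=O(r^2)$. Hence $K=kg+(k_r-k)dr^2$ is analytic at the centre as well. Since $y$ is an average of $R$ over smaller radii, $0\le R\le y\le R_c$. Therefore $|\sigma|^2\le R_c/4=2\pi G_N\varrho_c$ everywhere. In the limit of uniform $\varrho$ and a thin surface, the least value of $\sup|\sigma|^2$ over the whole spacetime thus lies between $\pi G_N\varrho$ and $2\pi G_N\varrho$.

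We turn to dust, the example considered in \cite{J}. Here the contrast is in time. The Einstein--de Sitter universe has
\[
ds^2=-dt^2+a^2d{\bf x}^2,\qquad H=\dot a/a\propto a^{-3/2},\qquad R=8\pi G_N\rho=3H^2 .
\]
Take any embedding of the slab $t_1\le t\le t_2$, which need not be homogeneous. Put $U=\partial_t$, $N=\ln(a_2/a_1)$ and $s=\sup|\sigma|/H$, and suppose that $s^2<27/16$. Define
\[
\hat\kappa=\frac{\kappa}{H},\qquad \hat\beta=\frac{2\,\sigma(U,U)}{\sqrt3\,H}.
\]
By (\ref{alg}), $\hat\kappa$ has no zero, and we take it positive. The same inequalities give $|\hat\beta|\le3\sqrt3/4$, $\hat\kappa\le5\sqrt3/4$ and
\[
9\hat\kappa^2-25\hat\beta^2\ge27-9s^2-7\hat\beta^2\ge27-16s^2>0 .
\]
Since $3\hat\kappa+5|\hat\beta|\le15\sqrt3/2$, we find
\begin{equation}
\frac12(3\hat\kappa-5\hat\beta)\ge\frac{27-16s^2}{15\sqrt3},\qquad 0\le\hat\kappa+\hat\beta\le2\sqrt3 . \label{dustalg}
\end{equation}

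The field $Y=a\,\partial_t$ satisfies $\nabla_\mu Y_\nu=\dot a\,g_{\mu\nu}$, so $\nabla_\mu(\Pi^{\mu\nu}Y_\nu)=-2\sqrt3\,\dot a\kappa$. Using $\Pi(U,U)=\frac{\sqrt3}{2}H(\hat\kappa+\hat\beta)$ and $H\propto a^{-3/2}$, this identity becomes
\begin{equation}
\frac{\partial(\hat\kappa+\hat\beta)}{\partial\ln a}=\frac12(3\hat\kappa-5\hat\beta)+\partial_iJ^i ,
\end{equation}
where $J^i$ is $\sigma^i_{\ 0}$ times a function of $t$, and so is bounded on the slab. Integrate over $\ln a$, and average over a spatial cube whose side tends to infinity. The term containing $J$ drops out, and (\ref{dustalg}) gives
\[
N\,\frac{27-16s^2}{15\sqrt3}\le2\sqrt3,\qquad\mbox{that is,}\qquad s^2\ge\frac{27}{16}\Big(1-\frac{10}{3N}\Big).
\]
The last inequality is trivially true when $s^2\ge27/16$.

On the other hand, $K^\mu_{\ \nu}={\rm diag}(-H/2,H,H,H)$ solves (\ref{G}) and (\ref{C}), and has $|\sigma|^2=27H^2/16$. It is the extrinsic curvature of the standard dust embedding of IMT \cite{PdL88}, whose bulk is flat. Since $H^2=8\pi G_N\rho/3$, we arrive at our last result.

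\begin{theorem}
Every embedding of $N$ e-folds of the Einstein--de Sitter universe in a Ricci-flat $5D$ bulk satisfies
\begin{equation}
\sup\frac{|\sigma|^2}{G_N\rho}\ge\frac{9\pi}{2}\Big(1-\frac{10}{3N}\Big).
\end{equation}
For the whole universe the least value of the left-hand side is exactly $9\pi/2$, and the standard flat embedding attains it.
\end{theorem}

\section{Conclusions}

The path dependence of mass in IMT is measured, to leading order, by the shear of the brane. The example (\ref{kasner}) shows that matter does not determine the shear. We have shown that in weak fields matter does determine its least possible size, up to universal constants, through the mean and the contrast of $\rho-3p$. This replaces the first-order relation of \cite{J}, which depends on the embedding, by a two-sided law that does not. For thin spherical layers and for the Einstein--de Sitter universe we found the best constants. In the second case the usual flat bulk is a least non-integrable one.

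These results have limits. They concern one extra dimension, and the constants in Theorem 1 have not been computed. The lower bounds hold for all smooth bulks, but the constructions need an analytic spacetime and give only a neighbourhood of the brane, as the Campbell--Magaard theorem does. Finally, the mass shift (\ref{twins}) is proportional to the extra velocity $z$, which the geometry does not fix. By (\ref{mass}), however, the twins also acquire different values of $z$, at a rate set by $\sigma$ that does not vanish as $z\to0$. No choice of Ricci-flat bulk removes this effect where the density varies.

\end{document}
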